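\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Cl}{\mathcal C}
\newcommand{\comp}{\mathfrak C}
\newcommand{\Cn}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pe}{\preceq}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the scaling limit of critical percolation\\ on the high-dimensional torus}
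\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanc-Renaudie and Nachmias proved that, throughout the scaling window around $p_c(\Z^d)$, the rescaled cluster sizes of percolation on the high-dimensional torus converge to Aldous' limit for the critical Erd\H{o}s--R\'enyi graph. We give a short proof. Two convexity inequalities replace the spectral contraction scheme, the high-moment diagram bounds and the multi-arm incipient infinite clusters of the original argument. Given the known mean-field bounds, the proof needs no small parameter. It therefore covers the nearest-neighbor model for every $d\ge 11$, as well as sufficiently spread-out models for $d>6$.
\end{abstract}

\section{Introduction}

Above six dimensions, large critical clusters should hardly notice the geometry of the graph that carries them. On a torus, they should therefore merge as they do on the complete graph, at a rate proportional to the product of their sizes. Blanc-Renaudie and Nachmias \cite{BN} confirmed this and deduced that the cluster sizes in the two models have the same scaling limit. This paper gives a simpler proof of their theorem.

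We put one of two edge sets on $\Z^d$ and on the torus $\Z_n^d$. In the nearest-neighbor model ($L=1$) we assume $d\ge11$. In the spread-out model, vertices at $\ell_\infty$ distance at most $L$ are adjacent, $d>6$, and $L$ is a sufficiently large constant. We refer to both cases as {\bf high dimensions}. Write $V=n^d$ and $p_c=p_c(\Z^d)$. For $\lambda\in\R$, run a Brownian motion from $0$ with drift $\lambda-u$ at time $u$, and let $\ZZ_\lambda$ be the decreasing sequence of the lengths of its excursions above its running minimum.

\begin{theorem}[{\cite[Theorem 1.1]{BN}}]\label{thm:main}
In high dimensions there are constants $\Cn,\Cn'\in(0,\infty)$, depending only on $d$ and $L$, with the following property. Let $\lambda\in\R$ and $p=p_c+\Cn\lambda V^{-1/3}+o(V^{-1/3})$. Then the cluster sizes $|\Cl_1|\ge|\Cl_2|\ge\cdots$ of bond percolation on $\Z_n^d$ with parameter $p$ satisfy
\[
\Cn' V^{-2/3}(|\Cl_1|,|\Cl_2|,\ldots)\longrightarrow \ZZ_\lambda
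\]
in distribution in $\ell_2$ as $n\to\infty$.
\end{theorem}

The constants are $\Cn=\Cn_1\Cn_2^{2/3}$ and $\Cn'=\Cn_2^{1/3}$, where $\Cn_1,\Cn_2$ come from the next result. We give a new proof of it too.

\begin{theorem}[{\cite[Theorem 1.5]{BN}}]\label{thm:amp}
Let $\Cl^\Z(0)$ be the cluster of the origin on $\Z^d$ in high dimensions. The limits
\[
\Cn_1=\lim_{p\uparrow p_c}(p_c-p)\,\E_p|\Cl^\Z(0)|,\qquad
\Cn_2=\lim_{p\uparrow p_c}\frac{\E_p|\Cl^\Z(0)|^2}{(\E_p|\Cl^\Z(0)|)^3}
\]
exist and lie in $(0,\infty)$.
\end{theorem}

\subsection{Remarks}

\begin{remark}
No result of \cite{BN} is used. Apart from textbook facts, the inputs are the up-to-constants bounds of Theorem~\ref{thm:past} and Aldous' Theorem~\ref{thm:aldous}.
\end{remark}

\begin{remark}
The proof in \cite{BN} needs the degree to be large, because it derives a spectral gap from the smallness of the triangle diagram. Our argument has no such step, which is why it applies to all $d\ge11$.
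\end{remark}

\subsection{Brief background}

Aizenman and Newman \cite{AN} and Barsky and Aizenman \cite{BA} derived mean-field exponents on $\Z^d$ from the triangle condition. Hara and Slade \cite{HS} verified this condition, and Fitzner and van der Hofstad \cite{FH} extended the nearest-neighbor case to $d\ge11$. On the torus, Borgs, Chayes, van der Hofstad, Slade and Spencer \cite{BCHSS1,BCHSS2} found a window of width $V^{-1/3}$ in which the largest cluster has size of order $V^{2/3}$. Heydenreich and van der Hofstad \cite{HH1,HH2} showed that it contains $p_c$; see also Hutchcroft, Michta and Slade \cite{HMS}.

The scaling limit was obtained for the hypercube by Blanc-Renaudie, Broutin and Nachmias \cite{BBN}, and then for the torus in \cite{BN}. We know of no other proof of Theorem~\ref{thm:main}. Later work on $\Z^d$ includes the asymptotics of the $k$-point functions \cite{BH,CCHS} and a version of the first limit in Theorem~\ref{thm:amp} with a polynomial error term \cite{B}.

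\subsection{Notations and terminology}

\noindent{\bf General notation.} The degree is $m$, the $\ell_\infty$ norm of a vector is $|x|$, and $*$ is convolution. We always take $n$ large. The letters $c,C$ denote positive constants depending only on $d$ and $L$. We write $A\pe B$ for $A\le CB$, and $A\asymp B$ for $A\pe B\pe A$. Further dependence is shown by a subscript. We write $\E[X;A]$ for $\E[X\1_A]$. Sums over $a\ne b$ run over ordered pairs.

\medskip
\noindent{\bf Percolation notation.} Each edge carries an independent Poisson process of rate $1$. The configuration $\omega_t$ consists of the edges with a point in $[0,t]$, so it is percolation with $p=1-e^{-t}$. Define $t_c$ by $p_c=1-e^{-t_c}$, and put $\eps_t=t_c-t$. A sequence $t=t(n)$ is {\bf slightly subcritical} if $\eps_t\to0$ and $\eps_tV^{1/3}\to\infty$. Here $n$ may run along any subsequence.

Clusters are vertex sets. On the torus, $\comp_t$ is the set of clusters of $\omega_t$, $\Cl_t(x)$ is the cluster of $x$, and
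\[
\tau_t(x)=\P(x\in\Cl_t(0)),\qquad \chi_t=\E|\Cl_t(0)|,\qquad g_t=\chi_t'/\chi_t^2=-(1/\chi_t)'.
\]
A superscript $\Z$ refers to $\Z^d$, and we drop $t$ when it is fixed. For disjoint sets $a,b$, let $\Delta_{ab}$ be the number of edges between them. Let $\partial a$ be the list of outer endpoints of the edges leaving $a$, with multiplicity. Percolation {\bf off} $U$ is obtained by deleting the vertex set $U$. We write $\Cl_t^U(v)$ for its cluster at $v$, which is empty if $v\in U$.

\medskip
\noindent{\bf Classical inequalities.} We use Russo's formula and the BK inequality \cite[Chapter 2]{G}. Conditioning on $a\in\comp_s$ does not affect the percolation off $a$, and deleting vertices only shrinks clusters. Revealing clusters one at a time thus gives, for increasing functions $F_i\ge0$,
\begin{equation}\label{eq:off}
\E\Big[\prod_{i=1}^jF_i(\Cl(x_i));\ \Cl(x_1),\ldots,\Cl(x_j)\text{ distinct}\Big]\le\prod_{i=1}^j\E F_i(\Cl(x_i)).
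\end{equation}
The tree-graph inequalities \cite{AN} bound the probability that $x,y,z$ lie in one cluster by $\sum_w\tau(x-w)\tau(y-w)\tau(z-w)$, and give
\begin{equation}\label{eq:tree}
\E[|\Cl(x)|;x\lr y]\le\chi\,\tau^{*2}(x-y),\qquad \E|\Cl(0)|^j\pe_j\chi^{2j-1}.
\end{equation}

\subsection{About the proof}

As $t$ increases, clusters $a$ and $b$ merge at rate $\Delta_{ab}$. Put $g=(1-p_c)/\Cn_1$, so that the first limit in Theorem~\ref{thm:amp} reads $1/\chi_t^\Z\sim g\eps_t$. We measure the distance from multiplicative rates by
\[
\W(t)=\frac1{V\chi_t^2}\,\E\sum_{a\ne b\in\comp_t}|a||b||W_{ab}|,\qquad\text{where}\quad W_{ab}=\Delta_{ab}-\frac{g|a||b|}V .
\]

\begin{theorem}\label{thm:W}
In high dimensions, $\sup\{\W(t):0\le\eps_t\le V^{-0.32}\}\to0$ as $n\to\infty$.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:amp} and~\ref{thm:W} by one round of sprinkling. These two theorems rest on two inequalities.

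The first (Lemma~\ref{lem:concave}) says that $1/\chi_t$ is almost concave: up to a small error, the gap between a tangent slope and a chord slope dominates a mean square. Hence the chord slopes converge, which gives $\Cn_1$. The mean square must then be small. This means that the expected mass adjacent to a cluster $a$ is at most about $g\chi_t|a|$, and that gives $\Cn_2$.

The second is Jensen's inequality. When $a$ and $a'$ merge, the density $\rho_{ab}=V\Delta_{ab}/(|a||b|)$ is replaced by an average of $\rho_{ab}$ and $\rho_{a'b}$. So the mean of a bounded convex function of $\rho$ is almost decreasing in $t$, and at some time it is almost stationary. At that time $\rho_{ab}\approx\rho_{a'b}$ for typical adjacent $a,a'$. Since two typical large clusters have many common neighbors, $\rho$ is then nearly constant.

\subsubsection{Comparison with earlier work}

We follow \cite{BBN,BN} in exposing a slightly subcritical configuration, comparing $\Delta$ with a product, and invoking Aldous' theorem. A similar scheme for random graphs appears in \cite{BBSW}. The idea that merging brings $\Delta$ closer to a product is from \cite{BN}. So is the use of the infrared bound to count $4$-cycles of clusters. Deducing common neighbors from such a count is the quasi-randomness argument of Chung, Graham and Wilson \cite{CGW}. Blanc-Renaudie \cite{B} also cuts connections into clusters of an earlier configuration, with square-diagram errors, and also uses local modifications.

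In \cite{BN} the Frobenius distance from $\Delta$ to a product, restricted to large clusters, is bounded with a polynomial rate. That takes six rounds of spectral contraction, concentration of $\operatorname{Tr}\Delta^2$ and $\operatorname{Tr}\Delta^4$, and moments of $\Delta_{ab}$ of order $\log V$. The constants come from a separate construction of multi-arm incipient infinite clusters. Theorem~\ref{thm:W} has no rate and does not recover that Frobenius bound, but it suffices for Theorem~\ref{thm:main}, and all of these steps are avoided.

\subsection{Subcritical building blocks}\label{sec:blocks}

\subsubsection{Past results}

\begin{theorem}\label{thm:past}
In high dimensions there is $t_0\in(0,t_c)$ such that, for $t\in[t_0,t_c)$:
\begin{enumerate}
\item[(a)] $\chi_t^\Z\asymp\eps_t^{-1}$, and $\P(|\Cl^\Z_t(0)|\ge j)\pe j^{-1/2}$ for $j\ge1$;
\item[(b)] $0\le\hat\tau_t^\Z(k)\pe|k|^{-2}$ for $k\in[-\pi,\pi]^d\setminus\{0\}$, where $\hat\tau^\Z_t(k)=\sum_x\tau^\Z_t(x)e^{ik\cdot x}$;
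\item[(c)] $\tau_t^\Z(x)\pe(1+|x|)^{2-d}\exp(-c\sqrt{\eps_t}\,|x|)$ for $x\in\Z^d$.
\end{enumerate}
Moreover, for every $A>0$:
\begin{enumerate}
\item[(d)] $\chi_t\pe_AV^{1/3}$ whenever $|t-t_c|\le AV^{-1/3}$.
\end{enumerate}
\end{theorem}

For (a) and (b) see \cite{AN,BA,HS,FH}. Parts (c) and (d) are \cite[Theorem 1.1 and Corollary 1.5]{HMS}, where the spread-out model is defined with $\ell_1$ balls. For $\ell_\infty$ balls, (c) is \cite[Theorem 1.1 and Corollary 1.4]{DP}, and (d) follows from \cite[Theorem 1.3]{BCHSS1}, \cite{BCHSS2} and \cite[Theorem 2.1]{HH2}.

\begin{theorem}[{Aldous \cite[Proposition 4]{A}}]\label{thm:aldous}
For each $n$, take finitely many weights $x_a>0$ and a number $q>0$, and put $\sigma_j=\sum_ax_a^j$. Join each pair $a,b$ independently with probability $1-e^{-qx_ax_b}$. Suppose that
\[
\sigma_3/\sigma_2^3\to1,\qquad q-1/\sigma_2\to\lambda,\qquad \max_ax_a/\sigma_2\to0 .
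\]
Then the decreasing sequence of component weights converges in distribution in $\ell_2$ to $\ZZ_\lambda$.
\end{theorem}

By passing to almost surely convergent subsequences, the theorem extends to random weights that satisfy its hypotheses in probability.

\subsubsection{Elementary estimates}

\begin{lemma}\label{lem:compare}
Let $t_0\le s\le t<t_c$. Then $|\Cl_t(0)|$ is stochastically dominated by $|\Cl^\Z_t(0)|$, and
\begin{gather}
\chi_t^\Z-\chi_t\pe\eps_t^{-4}V^{-1},\qquad \E|\Cl_t^\Z(0)|^2-\E|\Cl_t(0)|^2\pe\eps_t^{-9/2}V^{-1/2},\label{eq:compare}\\
\Box_{s,t}:=\max_x\,(\tau_s*\tau_t^{*3})(x)\le\chi_s^\Z(\chi_t^\Z)^3V^{-1}+C\eps_s^{-2/3},\label{eq:square}\\
\tau_t^{*3}(z)\pe(1+|z|)^{6-d}+\eps_t^{-3}V^{-1}\qquad\text{for }|z|\le n/4.\label{eq:triangle}
\end{gather}
\end{lemma}

In particular, at slightly subcritical times the first two moments of the cluster size on the torus are asymptotic to those on $\Z^d$.

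\begin{lemma}\label{lem:moments}
At any time $t$ and for $j\ge2$,
\begin{equation}\label{eq:var}
\operatorname{Var}\sum_{a\in\comp_t}|a|^j\le\E\sum_{a\in\comp_t}|a|^{2j}\pe_jV\chi^{4j-3}.
\end{equation}
For any vertex set $U$, possibly empty, and any $v,v'\notin U$,
\begin{equation}\label{eq:AN}
\E\big[|\Cl^U(v)||\Cl^U(v')|;\ v'\notin\Cl^U(v)\big]\ge\E|\Cl^U(v)|\;\E|\Cl^U(v')|-\chi^2\tau^{*3}(v-v').
\end{equation}
\end{lemma}

\subsubsection{The mass adjacent to a cluster}

For a vertex set $a$ and times $s\le t$, define
\[
h_t(a)=\sum_{v\in\partial a}\E|\Cl_t^a(v)|,\qquad H_{s,t}(a)=|a|+(t-s)h_t(a).
\]
The function $h_t(a)$ increases with $t$ and is at most $m\chi_t|a|$. Hence
\begin{equation}\label{eq:H}
H_{s,t}(a)\le\big(1+m(t-s)\chi_t\big)|a|,\qquad\text{and}\qquad H_{s,t}(a)\pe\frac{\chi_t}{\chi_s}|a|\quad\text{if }t_0\le s\le t\le t_c .
\end{equation}
The second bound uses $(t-s)\chi_s\pe1$.

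\begin{lemma}\label{lem:arms}
Let $s\le t$, and condition on $a_1,\ldots,a_j\in\comp_s$, where repetitions are allowed. An \emph{arm} from $a_i$ to $x$ is a path in $\omega_t$, possibly of length zero, that starts in $a_i$, ends at $x$, and meets $a_1\cup\cdots\cup a_j$ only at its start. The conditional expected number of tuples $(x_1,\ldots,x_j)$ admitting edge-disjoint arms from $a_i$ to $x_i$, $1\le i\le j$, is at most $\prod_iH_{s,t}(a_i)$.
\end{lemma}

The last building block says that, on average, the constant $m$ in $h_t(a)\le m\chi_t|a|$ can be replaced by $g$. Put $\zeta_t(a)=(h_t(a)/\chi_t-g|a|)_+$.

\begin{proposition}\label{prop:h}
If $s\le t$ are slightly subcritical and $j\in\{1,2\}$, then
\[
\E\sum_{a\in\comp_s}|a|^j\zeta_t(a)=o(V\chi_s^{2j-1}).
\]
\end{proposition}

\subsection{Organization}

Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from the statements above. Section~\ref{sec:W} proves Theorem~\ref{thm:W}. Section~\ref{sec:amp} proves Theorem~\ref{thm:amp} and Proposition~\ref{prop:h}. Section~\ref{sec:sub} proves Lemmas~\ref{lem:compare}--\ref{lem:arms}. Each of these sections depends only on the later ones and on the cited results.

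\section{Proof of the main theorem given Theorems~\ref{thm:amp} and~\ref{thm:W}}\label{sec:main}

The parameter $p$ of Theorem~\ref{thm:main} corresponds to the time
\[
t=t_c+\big(\lambda(\Cn')^2/g+o(1)\big)V^{-1/3}.
\]
Let $s=t_c-\Lambda V^{-1/3}$, where $\Lambda\to\infty$ so slowly that $\eps_s\le V^{-0.32}$, $\Lambda\W(s)\to0$ and $1/\chi_s^\Z=g\eps_s+o(V^{-1/3})$. Theorems~\ref{thm:W} and~\ref{thm:amp} allow this choice. By \eqref{eq:compare} we have $0\le1/\chi_s-1/\chi_s^\Z\pe\Lambda^{-2}V^{-1/3}$, so
\begin{equation}\label{eq:center}
1/\chi_s=g\eps_s+o(V^{-1/3}).
\end{equation}
Put $\delta=t-s\sim\Lambda V^{-1/3}$.

Given $\omega_s$, attach independent exponential variables $T_{ab}$ of mean $1$ to the unordered pairs of clusters in $\comp_s$. For a symmetric matrix $R\ge0$, let $G(R)$ be the graph on $\comp_s$ that joins $a$ to $b$ when $T_{ab}\le\delta R_{ab}$. The size $|B|$ of a component $B$ is the total size of its clusters, and $S(R)=\sum_B|B|^2$. When $\Delta_{ab}>0$, we take $T_{ab}$ to be $\Delta_{ab}$ times the waiting time after $s$ for a Poisson point between $a$ and $b$. The components of $G(\Delta)$ are then exactly the clusters of $\omega_t$.

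\subsection{Convergence of the multiplicative graph}

Let $N_{ab}=g|a||b|/V$. Then $G(N)$ is the graph of Theorem~\ref{thm:aldous} with
\[
x_a=\Cn'V^{-2/3}|a|,\qquad q=(\Cn')^{-2}g\delta V^{1/3}.
\]
By \eqref{eq:var}, \eqref{eq:compare} and Theorem~\ref{thm:amp}, the clusters of $\omega_s$ satisfy
\[
\sum_a|a|^2=\big(1+O_\P(\Lambda^{-3/2})\big)V\chi_s,\quad
\sum_a|a|^3=(\Cn_2+o_\P(1))V\chi_s^3,\quad
\sum_a|a|^4=O_\P(V\chi_s^5).
\]
Hence $\sigma_3/\sigma_2^3\to\Cn_2/(\Cn')^3=1$ in probability, and $\max_ax_a/\sigma_2\le\sigma_4^{1/4}/\sigma_2=O_\P(\Lambda^{-1/4})$. By \eqref{eq:center},
\[
q-1/\sigma_2=(\Cn')^{-2}V^{1/3}(g\delta-1/\chi_s)+O_\P(\Lambda^{-1/2})=\lambda+o_\P(1).
\]
So the ordered component sizes of $G(N)$, multiplied by $\Cn'V^{-2/3}$, converge to $\ZZ_\lambda$. In particular $V^{-4/3}S(N)$ is tight.

\subsection{Comparison with the sprinkled graph}

Let $R^0$ be the entrywise minimum of $\Delta$ and $N$. We claim that
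\begin{equation}\label{eq:close}
S(R)-S(R^0)=o_\P(V^{4/3})\qquad\text{for }R\in\{\Delta,N\}.
\end{equation}
Put $R^\theta=R^0+\theta(R-R^0)$. As $\theta$ runs from $0$ to $1$, an absent edge $ab$ enters $G(R^\theta)$ at rate at most $\delta|W_{ab}|$. Let $B_a$ be the component of $a$ in $G(R^\theta)$. For $K\in(0,\infty]$ it follows that
\begin{equation}\label{eq:interp}
\E\big[S(R)\wedge K-S(R^0)\wedge K\big]\le\delta\int_0^1\E\sum_{a\ne b\in\comp_s}|W_{ab}|\,Y_{ab}^\theta\;d\theta,
\end{equation}
where $Y^\theta_{ab}=|B_a||B_b|\,\1\{B_a\ne B_b,\ S(R^\theta)\le K\}$.

For $R=\Delta$, take $K=\infty$ and condition only on $a,b\in\comp_s$. This determines $W_{ab}$. If $B_a\ne B_b$, these components span disjoint sets, each connected in $\omega_t$. So any two vertices, one from each, are reached by disjoint arms from $a$ and $b$. By Lemma~\ref{lem:arms}, \eqref{eq:H} and Theorem~\ref{thm:past}(d), the conditional mean of $Y^\theta_{ab}$ is at most
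\[
(1+m\delta\chi_t)^2|a||b|\pe_\lambda\Lambda^2|a||b|.
\]

For $R=N$, take $K=AV^{4/3}$ with $A$ fixed. Condition on $\omega_s$ and on the graph $G(R^\theta)$ with $a$ and $b$ removed, and let $B$ range over its components. Then $Y^\theta_{ab}=0$ unless $\sum_B|B|^2\le K$, and
\[
Y_{ab}^\theta\le\Big(|a|+\sum_{B\text{ joined to }a}|B|\Big)\Big(|b|+\sum_{B\text{ joined to }b}|B|\Big).
\]
The two factors are conditionally independent, and $B$ has an edge to $a$ with probability at most $\delta g|a||B|/V$. So the conditional mean of $Y^\theta_{ab}$ is at most
\[
(1+\delta gK/V)^2|a||b|\pe_A\Lambda^2|a||b|.
\]

In both cases, the right side of \eqref{eq:interp} is $O(\delta\Lambda^2V\chi_s^2\W(s))=O(\Lambda\W(s)V^{4/3})=o(V^{4/3})$. Since $A$ is arbitrary and $V^{-4/3}S(N)$ is tight, \eqref{eq:close} follows.

Let $y$ and $y'$ be the decreasing sequences of component sizes of $G(R^0)$ and $G(R)$. The second arises from the first by merging, so its partial sums are at least as large. Summation by parts gives $\sum_iy_i(y_i'-y_i)\ge0$. Hence, as in \cite[Lemma 17]{A},
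\[
\|y'-y\|_2^2\le\|y'\|_2^2-\|y\|_2^2=S(R)-S(R^0).
\]
By \eqref{eq:close}, the size sequences of $G(\Delta)$ and $G(N)$ are at $\ell_2$ distance $o_\P(V^{2/3})$. This proves Theorem~\ref{thm:main}. \qed

\section{Convexity bound for $\W(t)$}\label{sec:W}

We look for one time with small $\W$ in the interval
\[
I=\{t:V^{-0.32}\le\eps_t\le V^{-0.31}\}.
\]
Every sequence in $I$ is slightly subcritical, so the $o(1)$ terms below are uniform on $I$. By \eqref{eq:compare}, Theorem~\ref{thm:amp}, \eqref{eq:square} and $V\eps_t^{10/3}\to0$, for $t\in I$ we have
\begin{equation}\label{eq:I}
1/\chi=(g+o(1))\eps_t,\qquad V\tau^{*4}(0)\le(1+o(1))\chi^4 .
\end{equation}

\subsection{Sampling clusters}

For distinct clusters $a,b\in\comp_t$ and a fixed $z\in\Z^d\setminus\{0\}$, put
\[
\rho_{ab}=\frac{V\Delta_{ab}}{|a||b|},\qquad
\Delta^z_{ab}=|\{u\in a:u+z\in b\}|,\qquad
\rho^z_{ab}=\frac{V\Delta^z_{ab}}{|a||b|}.
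\]
All three are set to $0$ when $a=b$. Note that $\rho$ is the sum of $\rho^z$ over the $m$ neighbors $z$ of $0$.

Given $\omega_t$, sample clusters $a_1,\ldots,a_4$ independently, choosing $a$ with probability $|a|^2/S$, where $S=\sum_a|a|^2$. We write $\rho_{12}$ for $\rho_{a_1a_2}$, and so on. For a function $X$ of $j$ clusters, define
\[
\av X_j=(V\chi)^{-j}\,\E\sum_{b_1,\ldots,b_j\in\comp_t\text{ distinct}}|b_1|^2\cdots|b_j|^2X(b_1,\ldots,b_j).
\]
Inside a bracket, the indices label the arguments of $X$. We have $\av X_j=\E[YX(a_1,\ldots,a_j)]$ with $Y=(S/(V\chi))^j\,\1\{a_1,\ldots,a_j\text{ distinct}\}$. By \eqref{eq:var}, $S/(V\chi)\to1$ and $\sum_a|a|^4/S^2\to0$ in probability, so $Y\to1$ in probability. Also $\E Y=\av1_j\le1$ by \eqref{eq:off}. Thus $\E|Y-1|\to0$, and
\begin{equation}\label{eq:sample}
\av X_j=\E X(a_1,\ldots,a_j)+o(1)\qquad\text{if $X$ is bounded uniformly in $n$}.
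\end{equation}
If $X(a,b)$ is invariant under translating $a$ and $b$ together, then
\begin{equation}\label{eq:root}
\av{\rho^z_{12}X}_2=\chi^{-2}\,\E\big[|\Cl(0)||\Cl(z)|\,X(\Cl(0),\Cl(z));\ 0\nlr z\big].
\end{equation}

\begin{lemma}\label{lem:UI}
For $t\in I$ and $\theta,M>0$,
\[
\av{\rho^z_{12};\ |a_1|\wedge|a_2|\le\theta\chi^2}_2\pe\sqrt\theta,\qquad
\av{\rho^z_{12};\ \rho^z_{12}>M}_2+\av{\rho_{12};\ \rho_{12}>M}_2\pe M^{-1/5}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:root} and \eqref{eq:off}, the first bracket is at most $2\chi^{-1}\E[|\Cl(0)|;|\Cl(0)|\le\theta\chi^2]$. This is $\pe\sqrt\theta$ by stochastic domination and Theorem~\ref{thm:past}(a).

Next, $(\Delta^z_{ab})^2$ counts the pairs $u,u'\in a$ with $u+z,u'+z\in b$. So \eqref{eq:off}, \eqref{eq:tree} and \eqref{eq:I} give
\[
\E\sum_{a\ne b}|a||b|(\Delta^z_{ab})^2\le\sum_{u,u'}\big(\chi\tau^{*2}(u-u')\big)^2=\chi^2V\tau^{*4}(0)\pe\chi^6 .
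\]
Hence $\av{(\rho^z_{12})^2;\ |a_1|\wedge|a_2|>\theta\chi^2}_2\pe\theta^{-2}$, and therefore $\av{\rho^z_{12};\rho^z_{12}>M}_2\pe\sqrt\theta+\theta^{-2}/M$. Take $\theta=M^{-2/5}$. For $\rho$, use $\rho\,\1\{\rho>M\}\le m\sum_{z\sim0}\rho^z\,\1\{\rho^z>M/m\}$.
\end{proof}

\begin{lemma}\label{lem:row}
For $t\in I$ we have $\av{\rho_{12}}_2=g_t\le g+o(1)$. Moreover, for every function $X_{13}=X(a_1,a_3)$ with values in $[0,1]$,
\[
\av{\rho_{12}X_{13}}_3\le g\av{X_{13}}_2+o(1).
\]
\end{lemma}

\begin{proof}
Merging $a$ and $b$ increases $S$ by $2|a||b|$. Hence $V\chi'=\E\sum_{a\ne b}|a||b|\Delta_{ab}$, which is the identity.

Given that $a_1$ and $a_3$ are clusters, the sum over the remaining clusters $b$ of
\[
\frac{|b|^2}{V\chi}\,\rho_{a_1b}=\frac{|b|\Delta_{a_1b}}{\chi|a_1|}
\]
has mean at most $h_t(a_1)/(\chi|a_1|)\le g+\zeta_t(a_1)/|a_1|$. By Proposition~\ref{prop:h} with $s=t$, the last term contributes at most $(V\chi)^{-1}\E\sum_a|a|\zeta_t(a)=o(1)$. This proves the second claim. The same argument without $a_3$ gives $g_t\le g+o(1)$.
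\end{proof}

\subsection{Finding an almost stationary time}

Put $\xi=1/(1+\rho)\in(0,1]$ and
\[
\D(t)=\av{\rho_{12}(\xi_{13}-\xi_{23})^2}_3 .
\]

\begin{lemma}\label{lem:time}
There is a sequence $t\in I$ along which $\D(t)\to0$ and $g_t\to g$.
\end{lemma}

\begin{proof}
Suppose that $a$ and $a'$ merge, and let $b$ be a third cluster. Write $\alpha=|a|$, $\alpha'=|a'|$, $\xi=\xi_{ab}$, $\xi'=\xi_{a'b}$ and $\bar\xi=\xi_{a\cup a',b}$. Since $\Delta$ is additive, $\bar\xi$ is the harmonic mean of $\xi$ and $\xi'$ with weights $\alpha$ and $\alpha'$. Thus
\[
(\alpha+\alpha')\bar\xi=\alpha\xi+\alpha'\xi'-\frac{\alpha\alpha'(\xi-\xi')^2}{\alpha\xi'+\alpha'\xi}.
\]
The denominator is at most $\alpha+\alpha'$, so
\[
(\alpha+\alpha')^2\bar\xi-\alpha^2\xi-(\alpha')^2\xi'\le\alpha\alpha'\big[\xi+\xi'-(\xi-\xi')^2\big].
\]
We apply this to $F=\sum_{a\ne b}|a|^2|b|^2\xi_{ab}$. The merger occurs at rate $\Delta_{aa'}$. It also removes the terms $(a,a')$ and $(a',a)$, which only lowers $F$. Therefore
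\[
\frac d{dt}\E F\le\E\sum_{a,a',b\text{ distinct}}\Delta_{aa'}|a||a'||b|^2\big[2\xi_{ab}-(\xi_{ab}-\xi_{a'b})^2\big]
=V^2\chi^3\big(2\av{\rho_{12}\xi_{13}}_3-\D\big).
\]
Let $f=\av{\xi_{12}}_2=\E F/(V\chi)^2\in[0,1]$. By Lemma~\ref{lem:row},
\begin{equation}\label{eq:lyap}
f'\le\chi\big(2gf-\D+o(1)\big)-2g_t\chi f\le\chi\big(2|g-g_t|-\D+o(1)\big).
\end{equation}

Equip $I$ with the measure $d\mu=\chi_t\,dt$. By \eqref{eq:I}, both $\int_Ig\,d\mu$ and $\int_Ig_t\,d\mu=\int_I(\log\chi_t)'\,dt$ equal $(0.01+o(1))\log V$. Since $g_t\le g+o(1)$, it follows that $\int_I|g-g_t|\,d\mu=o(\mu(I))$. Integrating \eqref{eq:lyap} now gives $\int_I\D\,d\mu\le1+o(\mu(I))$. As $\mu(I)\to\infty$, the $\mu$-average of $\D+|g-g_t|$ tends to $0$.
\end{proof}

\subsection{Common neighbors}

We next remove the factor $\rho_{12}$ from $\D$.

\begin{lemma}\label{lem:connect}
If $t\in I$ and $\D(t)\to0$, then $\E|\xi_{13}-\xi_{23}|\to0$.
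\end{lemma}

\begin{proof}
Fix $\eta\in(0,1)$. We first find $z$ and $M$, independent of $n$, such that the kernel
\[
\kappa=\rho^z\,\1\{\rho^z\le M,\ \rho\ge1/M\}
\]
satisfies $\E\kappa_{12}\ge1-\eta$ for large $n$. By \eqref{eq:root} and \eqref{eq:AN}, $\av{\rho^z_{12}}_2\ge1-\tau^{*3}(z)$. By \eqref{eq:triangle}, we can fix $z$ so that this is at least $1-\eta/2$ for large $n$.

Fix a simple path $\gamma$ from $0$ to $z$, of length $\ell$. Consider a configuration in which $a=\Cl(0)$ and $b=\Cl(z)$ are distinct, $\rho_{ab}<1/M$, and $|a||b|\ge Mm\ell V$. Some segment $u_0,\ldots,u_{j+1}$ of $\gamma$, with $j\ge0$, starts in $a$, ends in $b$, and has no other vertex in $a\cup b$. Close all edges touching $u_1,\ldots,u_j$, and then open the path $u_0,\ldots,u_j$. The endpoints of the edge $u_ju_{j+1}$ now lie in the distinct clusters $a'=a\cup\{u_1,\ldots,u_j\}$ and $b$, and
\[
\rho_{a'b}\le\frac{V(\Delta_{ab}+m\ell)}{|a||b|}\le\frac2M .
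\]
Only edges touching $\gamma$ were changed. So the number of preimages under this map, and the ratio of probabilities, are bounded in terms of $z$. Since $|a'|\ge|a|$, applying \eqref{eq:root} to $z$ and to each edge of $\gamma$ gives
\[
\av{\rho^z_{12};\ \rho_{12}<1/M,\ |a_1||a_2|\ge Mm\ell V}_2\pe_z\av{\rho_{12};\ \rho_{12}\le2/M}_2\le2/M .
\]
Pairs with $|a_1||a_2|<Mm\ell V$ have $|a_1|\wedge|a_2|=O(\sqrt V)=o(\chi^2)$. By Lemma~\ref{lem:UI} they contribute $o(1)$ to $\av{\rho^z_{12}}_2$, while pairs with $\rho^z_{12}>M$ contribute $O(M^{-1/5})$. By \eqref{eq:sample}, a large fixed $M$ therefore gives $\E\kappa_{12}\ge1-\eta$.

Let $Q=\E[\kappa_{14}\kappa_{24}\mid\omega_t,a_1,a_2]$, a weighted count of the common neighbors of $a_1$ and $a_2$. Conditioning on $(\omega_t,a_4)$ and using Jensen's inequality gives $\E Q\ge(\E\kappa_{14})^2\ge1-2\eta$. By \eqref{eq:sample},
\[
\E Q^2=\E[\kappa_{13}\kappa_{23}\kappa_{14}\kappa_{24}]\le\chi^{-4}\,\E\sum_{a,a',b,b'\text{ distinct}}\Delta^z_{ab}\Delta^z_{a'b}\Delta^z_{ab'}\Delta^z_{a'b'}+o(1).
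\]
The sum counts the quadruples $(u,v,u',v')$ such that $u\lr v$, $u'\lr v'$, $u+z\lr u'+z$ and $v+z\lr v'+z$ in four distinct clusters. By \eqref{eq:off} its mean is at most $V\tau^{*4}(0)$. So $\E Q^2\le1+o(1)$ by \eqref{eq:I}, and $\E(Q-1)^2\le4\eta+o(1)$.

We now insert the factor $Q$, and then apply the triangle inequality through $\xi_{43}$ and the bound $\kappa\le M$:
\begin{align*}
\E|\xi_{13}-\xi_{23}|&\le\E\big[\kappa_{14}\kappa_{24}|\xi_{13}-\xi_{23}|\big]+2\sqrt\eta+o(1)\\
&\le2M\,\E\big[\kappa_{14}|\xi_{13}-\xi_{43}|\big]+2\sqrt\eta+o(1).
\end{align*}
Since $\kappa^2\le M^3\rho$, \eqref{eq:sample} gives $\E[\kappa_{14}^2(\xi_{13}-\xi_{43})^2]\le M^3\D(t)+o(1)\to0$. Thus $\limsup\E|\xi_{13}-\xi_{23}|\le2\sqrt\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:W}}

Let $s\in I$ be the time given by Lemma~\ref{lem:time}, and sample clusters at time $s$. Fix $M>g$. Since $\rho\wedge M$ is a Lipschitz function of $\xi$, Lemma~\ref{lem:connect} and symmetry give $\E|\rho_{13}\wedge M-\rho_{12}\wedge M|\to0$. Let $X_{13}=\1\{\rho_{13}>g\}$. By \eqref{eq:sample} and Lemma~\ref{lem:row},
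\[
\av{(\rho_{13}\wedge M)X_{13}}_2=\av{(\rho_{12}\wedge M)X_{13}}_3+o(1)\le g\av{X_{13}}_2+o(1).
\]
This says that $\av{(\rho_{12}\wedge M-g)_+}_2\to0$. Letting $M\to\infty$ and using Lemma~\ref{lem:UI}, we get $\av{(\rho_{12}-g)_+}_2\to0$. Also $\av{\rho_{12}-g}_2=g_s-g+o(1)\to0$. Hence
\[
\W(s)=\av{|\rho_{12}-g|}_2\to0 .
\]

Now let $s\le t\le t_c$. For distinct $A,B\in\comp_t$, the entry $W_{AB}$ is the sum of $W_{ab}$ over the clusters $a\subset A$ and $b\subset B$ of $\omega_s$. Writing $\Cl_t(a)$ for the cluster of $\omega_t$ containing $a$, we obtain
\[
\sum_{A\ne B\in\comp_t}|A||B||W_{AB}|\le\sum_{a\ne b\in\comp_s}|W_{ab}|\,|\Cl_t(a)||\Cl_t(b)|\,\1\{\Cl_t(a)\ne\Cl_t(b)\}.
\]
Given $a,b\in\comp_s$, the factor multiplying $|W_{ab}|$ has mean at most $H_{s,t}(a)H_{s,t}(b)\pe(\chi_t/\chi_s)^2|a||b|$, by Lemma~\ref{lem:arms} and \eqref{eq:H}. Therefore $\W(t)\pe\W(s)$ for all $t\in[s,t_c]$. Since $\eps_s\ge V^{-0.32}$, the theorem follows. \qed

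\section{Sharp asymptotics from concavity}\label{sec:amp}

\subsection{The inverse susceptibility is almost concave}

For $s<t$, let $g_{s,t}=(1/\chi_s-1/\chi_t)/(t-s)$, which is the average of $g_u$ over $u\in[s,t]$.

\begin{lemma}\label{lem:concave}
For $t_0\le s<t<t_c$,
\[
\frac{t-s}V\;\E\sum_{a\in\comp_s}\Big(\frac{h_t(a)}{\chi_t}-g_{s,t}|a|\Big)^2\le g_t-g_{s,t}+C\Big(\eps_s^{1/3}+\frac1{\eps_t^3V}\Big).
\]
\end{lemma}

\begin{proof}
Write $\delta=t-s$ and $H=H_{s,t}$. Sums over $a$ run over $\comp_s$. The main step is the bound
\begin{equation}\label{eq:H2}
V^{-1}\E\sum_aH(a)^2\le\chi_t+\delta\chi_t'+C\delta^2\chi_t^2\,\Box_{s,t}.
\end{equation}

For $a\in\comp_s$, call a cluster $B$ of $\omega_t$ off $a$ \emph{pendant} if the edges between $a$ and $B$ carry exactly one Poisson point in total up to time $t$. That point lies in $(s,t]$. Let $Y(a)$ be the number of ordered pairs $(x,y)$ in the union of $a$ and its pendant clusters, excluding pairs that lie in the same pendant cluster. We bound $\E\sum_aY(a)$ from both sides.

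\medskip\noindent\emph{Upper bound.} Call a Poisson point in $(s,t]$ pivotal for $(x,y)$ if $x\lr y$ in $\omega_t$, but not after that point is deleted. By Russo's formula, the expected number of such points is $\delta\frac d{dt}\tau_t(x-y)$. Suppose that $Y(a)$ counts $(x,y)$. Then either $a=\Cl_s(x)$, or $x$ lies in a pendant cluster that does not contain $y$. In the second case, the point attaching this cluster to $a$ is pivotal. It also determines $a$, because $a$ contains the endpoint of its edge that stays connected to $y$. So a connected pair is counted at most once, plus once for each pivotal point. Hence
\begin{equation}\label{eq:Yupper}
\E\sum_aY(a)\le V(\chi_t+\delta\chi_t').
\end{equation}

\noindent\emph{Lower bound.} Condition on $a\in\comp_s$ and on $\omega_t$ off $a$. The clusters $B$ are then pendant independently, with probabilities $w_Be^{-w_B}$, where $w_B=\delta\Delta_{aB}$. Since $e^{-w}\ge1-w$, the conditional mean of $Y(a)$ is at least
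\[
|a|^2+2|a|\sum_Bw_B|B|+\sum_{B\ne B'}w_Bw_{B'}|B||B'|-2\sum_Bw_B^2|B|\Big(|a|+\sum_{B':\,B'\ne B}w_{B'}|B'|\Big).
\]
Now average over $\omega_t$ off $a$. We have $\sum_Bw_B|B|=\delta\sum_{v\in\partial a}|\Cl_t^a(v)|$. So by \eqref{eq:AN}, the first three terms have total mean at least
\[
H(a)^2-\delta^2\chi_t^2\sum_{v,v'\in\partial a}\tau_t^{*3}(v-v').
\]
In the last term, given that $B$ is a cluster, the parenthesis has mean at most $H(a)\pe|a|\chi_t/\chi_s$. Also $\E\sum_Bw_B^2|B|\le\delta^2\chi_t\sum_{v,v'\in\partial a}\tau_t^{*2}(v-v')$ by \eqref{eq:tree}. Therefore
\[
H(a)^2-\E[Y(a)\mid a\in\comp_s]\pe\delta^2\chi_t^2\sum_{v,v'\in\partial a}\Big(\tau_t^{*3}(v-v')+\frac{|a|}{\chi_s}\tau_t^{*2}(v-v')\Big).
\]
Multiply by $\P(a\in\comp_s)$ and sum over $a$. Write $v=u+e$ and $v'=u'+e'$, where $u,u'\in a$ and $e,e'$ are neighbors of $0$. The sets $a$ containing $u$ and $u'$ have total weight $\tau_s(u-u')$. With the extra factor $|a|/\chi_s$, their weight is at most $\tau_s^{*2}(u-u')$ by \eqref{eq:tree}. Since $\tau_s^{*2}*\tau_t^{*2}\le\tau_s*\tau_t^{*3}$, summing over $u,u',e,e'$ gives
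\[
\E\sum_aH(a)^2-\E\sum_aY(a)\pe\delta^2\chi_t^2\,V\,\Box_{s,t}.
\]
Together with \eqref{eq:Yupper}, this proves \eqref{eq:H2}.

\medskip\noindent\emph{Expanding the square.} We have $\E\sum_a|a|^2=V\chi_s$. Lemma~\ref{lem:arms} with one arm gives $\E\sum_a|a|H(a)\ge\E\sum_x|\Cl_t(x)|=V\chi_t$. Hence, by \eqref{eq:H2},
\[
\frac1V\,\E\sum_a\Big(\frac{H(a)}{\chi_t}-\frac{|a|}{\chi_s}\Big)^2\le\frac1{\chi_t}+\delta g_t+C\delta^2\Box_{s,t}-\frac1{\chi_s}=\delta\big(g_t-g_{s,t}+C\delta\,\Box_{s,t}\big).
\]
The expression being squared equals $\delta(h_t(a)/\chi_t-g_{s,t}|a|)$. Finally, $\delta\le\eps_s$, so \eqref{eq:square} gives $\delta\,\Box_{s,t}\pe\eps_s^{1/3}+\eps_t^{-3}V^{-1}$.
\end{proof}

\subsection{Proof of the first assertion of Theorem~\ref{thm:amp}}

Fix $t_0\le s<r<r'<t_c$. The left side in Lemma~\ref{lem:concave} is nonnegative. So for $t\in[r,r']$,
\[
g_t\ge\frac1{\eps_s}\Big(\frac1{\chi_s}-\frac1{\chi_r}\Big)-C\Big(\eps_s^{1/3}+\frac1{\eps_{r'}^3V}\Big).
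\]
Integrate over $[r,r']$ and use $\int_r^{r'}g_t\,dt\le1/\chi_r$. Let $n\to\infty$, using \eqref{eq:compare}, and then let $r'\uparrow t_c$. This gives
\[
\frac1{\eps_r\chi_r^\Z}\ge\frac1{\eps_s\chi_s^\Z}-\frac1{\eps_s\chi_r^\Z}-C\eps_s^{1/3}.
\]
Take the lower limit as $r\uparrow t_c$, and then the upper limit as $s\uparrow t_c$. It follows that $1/(\eps_t\chi_t^\Z)$ has a limit $g$, which lies in $(0,\infty)$ by Theorem~\ref{thm:past}(a). Since $p_c-p\sim(1-p_c)\eps_t$, the assertion holds with $\Cn_1=(1-p_c)/g$. \qed

\medskip
By \eqref{eq:compare}, every slightly subcritical sequence $t$ now satisfies
\begin{equation}\label{eq:sharp}
1/\chi_t=(g+o(1))\eps_t .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:h}}

By the Cauchy--Schwarz inequality and \eqref{eq:var}, it suffices to prove that $\E\sum_{a\in\comp_s}\zeta_t(a)^2=o(V\chi_s)$.

Fix $\theta\in(0,1/4)$. By \eqref{eq:sharp} and the mean value theorem, there is a sequence $r\in[t+\theta\eps_t,t+2\theta\eps_t]$ with $g_r\to g$. Since $r-s\ge\theta\eps_s$, \eqref{eq:sharp} also gives $g_{s,r}\to g$. Lemma~\ref{lem:concave}, applied to $s$ and $r$, yields
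\[
\E\sum_{a\in\comp_s}\Big(\frac{h_r(a)}{\chi_r}-g_{s,r}|a|\Big)^2=o(V/\eps_s)=o(V\chi_s).
\]
From $h_t(a)\le h_r(a)\le m\chi_r|a|$ we get
\[
\zeta_t(a)\le\Big|\frac{h_r(a)}{\chi_r}-g_{s,r}|a|\Big|+\Big(|g_{s,r}-g|+m\Big(\frac{\chi_r}{\chi_t}-1\Big)\Big)|a|.
\]
The last coefficient of $|a|$ is at most $4m\theta+o(1)$. So $\limsup(V\chi_s)^{-1}\E\sum_a\zeta_t(a)^2\pe\theta^2$, and $\theta$ is arbitrary. \qed

\subsection{Proof of the second assertion of Theorem~\ref{thm:amp}}

Let $s\le t$ be slightly subcritical. Take vertices $x_1,x_2,x_3$ in one cluster of $\omega_t$, and contract each cluster of $\omega_s$ to a point. In a spanning tree of the contracted cluster, some point $a$ is joined to the images of $x_1,x_2,x_3$ by paths, possibly trivial, that meet only at $a$. These paths lift to edge-disjoint arms from $a$. By Lemma~\ref{lem:arms} with $a_1=a_2=a_3=a$,
\[
V\,\E|\Cl_t(0)|^2=\E\sum_{A\in\comp_t}|A|^3\le\E\sum_{a\in\comp_s}H_{s,t}(a)^3 .
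\]
By \eqref{eq:sharp}, $1/\chi_t+g(t-s)=(1+o(1))/\chi_s$. Hence, uniformly in $a$,
\[
\frac{H_{s,t}(a)}{\chi_t}\le\Big(\frac1{\chi_t}+g(t-s)\Big)|a|+(t-s)\zeta_t(a)\le\frac{(1+o(1))|a|+C\zeta_t(a)}{\chi_s}.
\]
Cube this bound, and use $\zeta_t(a)\le m|a|$, \eqref{eq:tree} and Proposition~\ref{prop:h} with $j=2$. We obtain
\begin{equation}\label{eq:mono}
\frac{\E|\Cl_t(0)|^2}{\chi_t^3}\le\frac{\E|\Cl_s(0)|^2}{\chi_s^3}+o(1).
\end{equation}

The ratio $\phi(t)=\E|\Cl^\Z_t(0)|^2/(\chi^\Z_t)^3$ is bounded, by \eqref{eq:tree} on $\Z^d$. Choose $s_i<t_i<t_c$ tending to $t_c$, with $\phi(s_i)\to\liminf_{t\uparrow t_c}\phi(t)$ and $\phi(t_i)\to\limsup_{t\uparrow t_c}\phi(t)$. Choose side lengths $n_i$ so large that both sequences are slightly subcritical. Then \eqref{eq:mono} and \eqref{eq:compare} give $\phi(t_i)\le\phi(s_i)+o(1)$, so $\phi$ has a finite limit $\Cn_2$.

By Theorem~\ref{thm:past}(a), $\E[|\Cl^\Z(0)|;|\Cl^\Z(0)|\le\theta(\chi^\Z)^2]\le\chi^\Z/2$ for a small fixed $\theta>0$. Hence $\phi\ge\theta/2$, and $\Cn_2>0$. \qed

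\section{Subcritical estimates}\label{sec:sub}

The arguments in this section are standard. The exploration coupling is a form of that in \cite{HH1}, which goes back to Benjamini and Schramm \cite{BS}. The proof of \eqref{eq:AN} is that of Aizenman and Newman \cite{AN}.

\subsection{Proof of Lemma~\ref{lem:compare}}

\noindent{\bf Distant translates.} Fix $x\in\Z^d$, and let $y$ range over the points of $x+n\Z^d$ with $|y|\ge n/4$. The boxes $y+(-n/2,n/2]^d$ are disjoint. Each contains $V$ lattice points $u$, all with $|u|\le3|y|$. So Theorem~\ref{thm:past}(c) gives
\[
\sum_y\tau^\Z_t(y)\pe\frac1V\sum_{u\in\Z^d}(1+|u|)^{2-d}e^{-c\sqrt{\eps_t}|u|/3}\pe\frac1{\eps_tV}.
\]
Now let $|x|\le n/4$ and $j\in\{2,3\}$. If $j$ vectors sum to $x+nw$ with $w\in\Z^d\setminus\{0\}$, then one of them has norm at least $n/4$. Sum over that vector first, with the others fixed. This gives
\begin{equation}\label{eq:far}
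\sum_{w\ne0}(\tau_t^\Z)^{*j}(x+nw)\pe\eps_t^{-j}V^{-1}.
\end{equation}

\noindent{\bf The coupling.} Explore percolation on $\Z^d$ as follows, starting from $K=\{0\}$. While there is an untested edge $uv$ with $u\in K$ and $v\notin K+n\Z^d$, test it, and add $v$ to $K$ if it is open. The set $K$ projects injectively to the torus, and no two tested edges have the same projection. So the projected process is the usual exploration of $\Cl_t(0)$. Since $K\subset\Cl^\Z_t(0)$, we obtain the stochastic domination and
\begin{equation}\label{eq:period}
\tau_t(x)\le\sum_{w\in\Z^d}\tau^\Z_t(x+nw).
\end{equation}

At the end of the exploration, every vertex of $\Cl_t^\Z(0)\setminus K$ is connected off $K$ to the endpoint $v\notin K$ of an open edge $uv$ with $u\in K$. Since $v$ was not added, $v+nw\in K$ for some $w\ne0$. Edges not touching $K$ are untested. So the tree-graph inequality and \eqref{eq:far} give
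\[
\chi_t^\Z-\chi_t\le\chi_t^\Z\sum_{e\sim0}\sum_{w\ne0}\sum_u\P\big(u,\,u+e+nw\in\Cl^\Z_t(0)\big)
\le(\chi_t^\Z)^2\sum_{e\sim0}\sum_{w\ne0}(\tau_t^\Z)^{*2}(e+nw)\pe\frac1{\eps_t^4V}.
\]
With $X=|\Cl^\Z_t(0)|$ we have $X^2-|K|^2\le2X^{3/2}(X-|K|)^{1/2}$. The second bound in \eqref{eq:compare} thus follows from the first, the Cauchy--Schwarz inequality, and $\E X^3\pe\eps_t^{-5}$.

\medskip
\noindent{\bf The diagrams.} The right side of \eqref{eq:period} has Fourier coefficients $\hat\tau^\Z_t(k)$, where $k\in\frac{2\pi}n\Z^d\cap(-\pi,\pi]^d$. Hence
\[
\Box_{s,t}\le V^{-1}\sum_k\hat\tau_s^\Z(k)\,\hat\tau_t^\Z(k)^3 .
\]
The term $k=0$ is the first term of \eqref{eq:square}. For $k\ne0$, Theorem~\ref{thm:past}(a,b) gives $\hat\tau^\Z_s(k)\pe\eps_s^{-1}\wedge|k|^{-2}\le\eps_s^{-2/3}|k|^{-2/3}$. Since $d\ge7$, we have $V^{-1}\sum_{k\ne0}|k|^{-20/3}\pe1$, and \eqref{eq:square} follows.

Finally, \eqref{eq:period} gives $\tau_t^{*3}(z)\le\sum_w(\tau_t^\Z)^{*3}(z+nw)$. The terms $w\ne0$ are bounded by \eqref{eq:far}. For $w=0$, use Theorem~\ref{thm:past}(c) and the fact that, for $d>6$, the threefold convolution of $(1+|x|)^{2-d}$ is $\pe(1+|x|)^{6-d}$ \cite[Proposition 1.7]{HHS}. This proves \eqref{eq:triangle}. \qed

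\subsection{Proof of Lemma~\ref{lem:moments}}

We have $\sum_a|a|^j=\sum_x|\Cl(x)|^{j-1}$, so \eqref{eq:off} gives $\E\sum_{a\ne b}|a|^j|b|^j\le(\E\sum_a|a|^j)^2$. This is the first inequality in \eqref{eq:var}. The second follows from \eqref{eq:tree}.

For \eqref{eq:AN}, condition on $\Cl^U(v)=K$. Then $|\Cl^U(v')|\,\1\{v'\notin K\}$ has mean $\E|\Cl^{U\cup K}(v')|$. For a fixed set $K$, every vertex of $\Cl^U(v')\setminus\Cl^{U\cup K}(v')$ is joined to $v'$ by a simple open path through some $w\in K$. By the BK inequality,
\[
\E|\Cl^{U\cup K}(v')|\ge\E|\Cl^U(v')|-\chi\sum_{w\in K}\tau(v'-w).
\]
Multiply by $|K|$ and average over $K$. By \eqref{eq:tree}, the subtracted term contributes at most $\chi^2\sum_w\tau^{*2}(v-w)\tau(v'-w)=\chi^2\tau^{*3}(v-v')$. \qed

\subsection{Proof of Lemma~\ref{lem:arms}}

Let $U=a_1\cup\cdots\cup a_j$. Arms use no edge with both endpoints in $U$. Under the conditioning, the other edges are independent. Those with one endpoint in $U$ belong to $\omega_t$ with probability $1-e^{-(t-s)}\le t-s$, and those off $U$ keep their original law. The existence of an arm is an increasing event. By the BK inequality, it is therefore enough to show that the expected number of vertices reached by an arm from $a_i$ is at most $H_{s,t}(a_i)$. Arms of length zero contribute $|a_i|$. By a union bound over the first edge, the others contribute at most
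\[
(t-s)\sum_{v\in\partial a_i}\E|\Cl_t^U(v)|\le(t-s)h_t(a_i).
\]
This proves the lemma. \qed

\end{document}
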